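\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Tr}{Tr}

\title[Products of three binomial coefficients]
{Congruences for sums of products of three binomial coefficients
via linear interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B65; Secondary 11A07, 11E25, 11T24}

\begin{document}

\begin{abstract}
We give short proofs of all three theorems in Z.-W. Sun's paper
\emph{On sums involving products of three binomial coefficients}.
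They include a uniform proof, for every prime $p>3$, of the congruences
modulo $p^2$ predicted by Rodriguez-Villegas for
\[
\sum_{k=0}^{p-1}\frac{\binom{2k}k^3}{64^k},\quad
\sum_{k=0}^{p-1}\frac{\binom{2k}k^2\binom{3k}k}{108^k},\quad
\sum_{k=0}^{p-1}\frac{\binom{2k}k^2\binom{4k}{2k}}{256^k},\quad
\sum_{k=0}^{p-1}\frac{\binom{2k}k\binom{3k}k\binom{6k}{3k}}{12^{3k}}.
\]
The main tool is that a polynomial is linear modulo $p^2$ on each residue
class modulo $p$. It evaluates both these sums and the Jacobi and Eisenstein
sums that represent $p$ by quadratic forms. We use no $p$-adic Gamma function,
no Gross--Koblitz formula, no computer algebra and no earlier supercongruence.
\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p=2n+1$. For $m\in\{2,3,4,6\}$ with $p\nmid m$ and
$d\in\N=\{0,1,2,\ldots\}$, put
\[
T_m(d)=\sum_{k=0}^{p-1}\binom{-1/m}k\binom{1/m-1}k\frac{\binom{2k}{k+d}}{4^k}.
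\]
In terms of ordinary binomial coefficients,
\begin{align*}
T_2(d)&=\sum_{k=0}^{p-1}\frac{\binom{2k}k^2\binom{2k}{k+d}}{64^k},&
T_3(d)&=\sum_{k=0}^{p-1}\frac{\binom{2k}k\binom{3k}k\binom{2k}{k+d}}{108^k},\\
T_4(d)&=\sum_{k=0}^{p-1}\frac{\binom{2k}k\binom{4k}{2k}\binom{2k}{k+d}}{256^k},&
T_6(d)&=\sum_{k=0}^{p-1}\frac{\binom{3k}k\binom{6k}{3k}\binom{2k}{k+d}}{12^{3k}}.
\end{align*}
Rodriguez-Villegas \cite{RV} conjectured that each $T_m(0)$ is congruent
modulo $p^2$ to the $p$th coefficient of a modular form of weight three.
The case $m=2$ is due to van Hamme \cite{vH}, Ishikawa \cite{I} and
Ahlgren \cite{A}. Using the $p$-adic Gamma function $\Gamma_p$,
Mortenson \cite{M} proved the other cases for $p\equiv1\pmod m$, and up to sign
for the remaining primes. Z.-W. Sun \cite{Su} finished the proof and also
treated $d>0$. His argument uses recurrences found by Zeilberger's algorithm,
and, for the nonzero values of $T_m(0)$, Mortenson's theorem together with a
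separate determination of each missing sign.

There are several later approaches. Z.-H. Sun \cite{S3} proved the vanishing
cases for $d=0$ with an arbitrary parameter in place of $1/m$, and Guo and
Zeng \cite{GZe} found $q$-analogues. Liu \cite{L} expressed the nonzero values
through $\Gamma_p$ by means of computer-proved identities for harmonic numbers.
General methods for evaluations in terms of $\Gamma_p$ are developed in
\cite{MP} and \cite{PTW}. After such an evaluation one still has to convert the
values of $\Gamma_p$ into a quadratic form, for which the standard tool is the
Gross--Koblitz formula. For methods based on complex multiplication and modular
forms, see \cite{K} and \cite{B}.

Our aim is to prove all these congruences for $T_m(d)$, and the other results of
\cite{Su}, from textbook facts. Write
\[
g_k=\binom{-1/2}k=\frac{\binom{2k}k}{(-4)^k}\quad(k\in\N),
\qquad g_k=0\quad(k\notin\N).
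\]
We begin with one formula that covers every $m$ and $d$.

\begin{theorem}\label{t1}
Let $r=\lfloor p/m\rfloor$ and $s=p-1-r$. For each $d\in\N$,
\begin{equation}\label{main}
T_m(d)\equiv\Bigl(1-\frac1m\Bigr)g_{(r+d)/2}\,g_{(r-d)/2}
+\frac1m\,g_{(s+d)/2}\,g_{(s-d)/2}\pmod{p^2}.
\end{equation}
\end{theorem}

Inspecting $p$ modulo $2m$, one sees that
\begin{equation}\label{parity}
(-1)^r=\leg{-1}p,\ \leg p3,\ \leg{-2}p,\ \leg{-1}p
\quad\text{for } m=2,3,4,6\text{ respectively}.
\end{equation}
So the next statement consists of Theorems 1.1 and 1.3(i) of \cite{Su}.

\begin{corollary}\label{c1}
If $d\equiv(1+(-1)^r)/2\pmod2$, then $T_m(d)\equiv0\pmod{p^2}$.
Moreover, for $p\equiv3\pmod4$,
\begin{equation}\label{d1}
T_2(1)\equiv(2p+2-2^{p-1})\binom{(p-1)/2}{(p+1)/4}^2\pmod{p^2}.
\end{equation}
\end{corollary}

The second theorem is the conjecture of Rodriguez-Villegas in explicit form.
Theorem 1.3(ii)--(iii) of \cite{Su} is the case $p\equiv3\pmod8$ of
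\eqref{rv4} together with the case $p\equiv5\pmod{12}$ of \eqref{rv6}.

\begin{theorem}\label{t2}
Suppose that $p>3$. With $x,y$ denoting integers, we have modulo $p^2$
\begin{align}
T_3(0)&\equiv\begin{cases}
4x^2-2p&\text{if } p=x^2+3y^2\equiv1\pmod3,\\
0&\text{if } p\equiv2\pmod3,\end{cases}\label{rv3}\\
T_4(0)&\equiv\begin{cases}
4x^2-2p&\text{if } p=x^2+2y^2\equiv1,3\pmod8,\\
0&\text{if } p\equiv5,7\pmod8,\end{cases}\label{rv4}\\
T_2(0)\equiv\leg p3T_6(0)&\equiv\begin{cases}
4x^2-2p&\text{if } p=x^2+y^2\equiv1\pmod4,\ 2\nmid x,\\
0&\text{if } p\equiv3\pmod4.\end{cases}\label{rv6}
\end{align}
\end{theorem}

The remaining result of \cite{Su}, its Theorem 1.2, involves the Catalan numbers
$C_k=\binom{2k}k/(k+1)$ and the Schr\"oder number
$S_n=\sum_{k=0}^n\binom nk\binom{n+k}k/(k+1)$. The original proof rests on three
identities verified by computer, on a supercongruence of Guillera and
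Zudilin \cite{GZu}, and on congruences of Z.-H. Sun \cite{S1,S2} that depend
on \cite{CDE}. Our method gives it without them.

\begin{theorem}\label{t3}
Suppose that $p=x^2+y^2$ with $x\equiv1\pmod4$ and $y$ even, and put
$\sigma=(-1)^{(p-1)/4}$. The following congruences hold modulo $p^2$.

{\rm(i)} For products of two binomial coefficients,
\begin{gather}
\sum_{k=0}^n\frac{(k+1)\binom{2k}k^2}{8^k}
\equiv\sum_{k=0}^n\frac{(2k+1)\binom{2k}k^2}{(-16)^k}\equiv\sigma x,\label{a1}\\
\sum_{k=0}^n\frac{\binom{2k}kC_k}{8^k}
\equiv-2\sum_{k=0}^{p-1}\frac{k\binom{2k}k^2}{8^k}
\equiv\sigma\Bigl(2x-\frac px\Bigr),\label{a2}\\
S_n\equiv\sum_{k=0}^n\frac{\binom{2k}kC_k}{(-16)^k}
\equiv-8\sum_{k=0}^n\frac{k\binom{2k}k^2}{(-16)^k}
\equiv2\sigma\Bigl(2x-\frac px\Bigr),\label{a3}\\
\sum_{k=0}^n\frac{k^2\binom{2k}k^2}{8^k}\equiv\sigma\Bigl(x-\frac{3p}{4x}\Bigr),
\qquad
\sum_{k=0}^n\frac{k^2\binom{2k}k^2}{(-16)^k}\equiv-\frac{\sigma p}{16x}.\label{a4}
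\end{gather}

{\rm(ii)} For products of three binomial coefficients,
\begin{equation}\label{a5}
\sum_{k=0}^{p-1}\frac{\binom{2k}k^2\binom{2k}{k+1}}{(-8)^k}\equiv2p-2x^2,
\qquad
\sum_{k=0}^{p-1}\frac{\binom{2k}k\binom{2k}{k+1}^2}{(-8)^k}\equiv-2p.
\end{equation}
\end{theorem}

Apart from basic number theory, we quote only the following classical facts.
\begin{itemize}
\item[(a)] The Legendre polynomials, defined by
$\sum_{l\ge0}P_l(z)t^l=(1-2zt+t^2)^{-1/2}$, satisfy $P_l(-z)=(-1)^lP_l(z)$ and
$P_l(1-2z)=\sum_{k=0}^l\binom lk\binom{-1-l}kz^k$. The last polynomial solves
$(z(1-z)F')'=-l(l+1)F$. See \cite[Chapter IV]{Sz}.
\item[(b)] The Gauss sum of a nontrivial character of $\F_q^\times$ has absolute
value $\sqrt q$. So does the Jacobi sum of two nontrivial characters whose
product is nontrivial. See \cite[Chapters 1--2]{BEW}.
\item[(c)] For $p$ and $x$ as in Theorem \ref{t3},
$\binom{(p-1)/2}{(p-1)/4}\equiv2x\pmod p$ (Gauss; see \cite[(9.0.1)]{BEW}).
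This is needed only to fix the sign of $x$ in that theorem.
\end{itemize}

\begin{remark}
Interpolation between the parameters $r$ and $r-p$ was used by Pan, Tauraso and
Wang \cite[Section 2]{PTW} to evaluate $\sum_{k<p}\binom ak\binom{-1-a}k$ modulo
$p^2$. Our use of Legendre polynomials follows Z.-H. Sun \cite{S1,S2,S3}.
The step that replaces Mortenson's theorem and the Gross--Koblitz formula is
Lemma \ref{JA}. For $m=2$ it yields a form of the congruence of Chowla, Dwork
and Evans \cite{CDE}, and its closest precedent is Pan's elementary proof
\cite{P} of that congruence. The character sums themselves are classical
\cite[Chapters 3 and 12]{BEW}; we derive what we need about them from (b).
\end{remark}

Sections 2, 3 and 4 treat the three theorems in turn.

\section{Proof of Theorem 1.1}

\begin{lemma}\label{lin}
Let $f$ be a polynomial over the ring $\Z_p$ of $p$-adic integers, and let
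$a,b,t\in\Z_p$ with $a\equiv b\pmod p$. Then
\[
f\bigl((1-t)a+tb\bigr)\equiv(1-t)f(a)+tf(b)\pmod{p^2}.
\]
In particular,
\begin{equation}\label{half}
2f(-1/2)\equiv3f(n)-f(n+p)\pmod{p^2}.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are congruent to $f(a)+t(b-a)f'(a)$. For \eqref{half}, take $a=n$,
$b=n+p$ and $t=-1/2$.
\end{proof}

\begin{lemma}\label{fourier}
For $l,d\in\N$,
\[
\sum_{k=0}^l\binom lk\binom{-1-l}k\frac{\binom{2k}{k+d}}{4^k}
=g_{(l+d)/2}\,g_{(l-d)/2}.
\]
\end{lemma}

\begin{proof}
This is the classical Fourier expansion of $P_l$. Indeed, $\binom{2k}{k+d}/4^k$
is the coefficient of $z^d$ in $((z+2+z^{-1})/4)^k$. By (a), the sum is therefore
the coefficient of $z^d$ in $P_l(-(z+z^{-1})/2)$, that is, the coefficient of
$t^lz^d$ in $(1+tz)^{-1/2}(1+t/z)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
For $0\le k<p$, the polynomial $f_k(a)=\binom ak\binom{-1-a}k$ has coefficients
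in $\Z_p$ and satisfies $f_k(a)=f_k(-1-a)$. In particular $f_k(r-p)=f_k(s)$.
Since $p\equiv\pm1\pmod m$, the number $r-p/m$ is $-1/m$ or $1/m-1$.
Lemma \ref{lin} with $a=r$, $b=r-p$ and $t=1/m$ thus gives
\begin{equation}\label{term}
f_k(-1/m)\equiv\Bigl(1-\frac1m\Bigr)f_k(r)+\frac1mf_k(s)\pmod{p^2}.
\end{equation}
Multiply by $\binom{2k}{k+d}/4^k$, sum over $0\le k<p$, and apply
Lemma \ref{fourier} with $l=r$ and $l=s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The condition on $d$ says that $d\not\equiv r\equiv s\pmod2$. Then no subscript
in \eqref{main} is an integer, and the right side is zero.

Now let $p\equiv3\pmod4$ and $h=(p+1)/4$. We have
$g_{h-1}/g_h=(1+p)/(1-p)$ and $g_h^2=\binom nh^2/2^{p-1}$. Hence
\[
T_2(1)\equiv g_hg_{h-1}=\frac{1+p}{(1-p)2^{p-1}}\binom nh^2
\equiv\bigl(1+2p-(2^{p-1}-1)\bigr)\binom nh^2\pmod{p^2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem 1.2}

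The vanishing cases are those with $r$ odd, and they are contained in
Corollary \ref{c1}. So let $r=2i$ and $s=2j$, where $i+j=n$, and put
\[
A=\Bigl(1-\frac1m\Bigr)g_i+\frac1mg_j,\qquad b=\binom ni=\binom nj.
\]
Since $n\equiv-1/2\pmod p$, we have $g_i\equiv g_j\equiv b\not\equiv0\pmod p$.
By \eqref{main} and Lemma \ref{lin} for $f(a)=a^2$,
\begin{equation}\label{square}
T_m(0)\equiv A^2\pmod{p^2}.
\end{equation}
We shall identify $A$ with a character sum.

Let $e=0$ if $p\equiv1\pmod m$, and $e=1$ otherwise. Put $\varepsilon=(-1)^e$ and
\[
N=p-\varepsilon=2(n+e)=m(2i+e).
\]
Let $R\subset\mathbb C$ be the ring generated by the $(p^2-1)$th roots of unity,
and let $\fp$ be a prime ideal of $R$ above $p$. Then $R/\fp=\F_{p^2}$ and
$\fp^2\cap\Z=p^2\Z$. Each $u\in R$ is congruent modulo $\fp$ to exactly one
element $\omega(u)$ that is zero or a $(p^2-1)$th root of unity. The map $\omega$
is multiplicative, and we also regard it as a character of $\F_{p^2}^\times$.
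Define
\[
v(z)=\omega\bigl(z^{-i}(1+z)^n\bigr)\quad\text{for } z^N=1,
\qquad J=-\varepsilon\sum_{z^N=1}v(z).
\]
Clearly $v(-1)=0$. From $(1+z)^p\equiv1+z^p=z^{-e}(1+z)\pmod\fp$ we obtain
\begin{equation}\label{vsq}
v(z)^2=z^{-2i-e}=z^{-N/m}\qquad(z\ne-1).
\end{equation}

\begin{lemma}\label{JA}
We have $J\equiv A\pmod{\fp^2}$.
\end{lemma}

\begin{proof}
If $v$ is a root of unity and $u\equiv v\pmod\fp$, then
$2v\equiv3u-u^3/v^2\pmod{\fp^2}$, because the difference is $(u-v)^2(u+2v)/v^2$.
(This is one step of Newton's iteration.) By \eqref{vsq}, therefore,
\[
2v(z)\equiv3z^{-i}(1+z)^n-z^{e-i}(1+z)^{3n}\pmod{\fp^2},
\]
and this also holds for $z=-1$. Averaging over $z$ keeps just the powers of $z$
whose exponent is divisible by $N$. As $3n-(i-e+N)=j-e$, we get
\begin{equation}\label{three}
\frac2N\sum_{z^N=1}v(z)\equiv3b-\binom{3n}{i-e}-\binom{3n}{j-e}\pmod{\fp^2}.
\end{equation}

Let $k\in\{i,j\}$. Since $3n+1=n+p$, we have
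$\binom{3n}{k-e}=\theta_k\binom{n+p}k$, where $\theta_k=1-k/(n+p)$ if $e=0$, and
$\theta_k=k/(n+p)$ if $e=1$. By \eqref{half},
$\binom{n+p}k\equiv b-2(g_k-b)\pmod{p^2}$. Since $-\varepsilon N=1-\varepsilon p$,
the congruence \eqref{three} becomes
\[
J\equiv(1-\varepsilon p)\Bigl(\frac{3-\theta_i-\theta_j}2\,b
+\theta_i(g_i-b)+\theta_j(g_j-b)\Bigr)\pmod{\fp^2}.
\]
Now $n/(n+p)=(1-p)/(1-3p)\equiv1+2p\pmod{p^2}$, so
$\theta_i+\theta_j\equiv1-2\varepsilon p\pmod{p^2}$. Thus the first term
contributes $(1-\varepsilon p)(1+\varepsilon p)b\equiv b$.

In the other two terms $g_k-b$ is divisible by $p$, so $\theta_k$ matters only
modulo $p$. We have $\theta_i\equiv1+2i$ if $e=0$, and $\theta_i\equiv-2i$ if
$e=1$. As $2i+e\equiv-\varepsilon/m$, in both cases $\theta_i\equiv1-1/m$, and
then $\theta_j\equiv1/m$. Hence
\[
J\equiv b+\Bigl(1-\frac1m\Bigr)(g_i-b)+\frac1m(g_j-b)=A\pmod{\fp^2}.\qedhere
\]
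\end{proof}

\begin{lemma}\label{form}
Let $D=1,3,2,1$ for $m=2,3,4,6$ respectively. Then $J=X+Y\sqrt{-D}$ with
$X,Y\in\Z$ and $X^2+DY^2=p$. If $D=1$, then $X$ is odd for $e=0$ and even for
$e=1$.
\end{lemma}

\begin{proof}
\emph{The absolute value.} If $e=0$, then $z$ runs through $\F_p^\times$ modulo
$\fp$, and $J$ is, up to sign, the Jacobi sum of $\omega^{-i}$ and the Legendre
symbol. The former has order $2m>2$ on $\F_p^\times$, so $|J|^2=p$ by (b).

If $e=1$, then $z\mapsto\xi=1/(1+z)\bmod\fp$ maps the $p$ roots $z\ne-1$
bijectively onto the elements of trace $1$ in $\F_{p^2}$, since
$\xi^p=z\xi=1-\xi$. Moreover $v(z)=\chi(\xi)$, where $\chi=\omega^{-n(2i+1)}$
restricts to the Legendre symbol on $\F_p^\times$. Scaling $\xi$ shows that
$\sum_{\Tr\xi=c}\chi(\xi)=\leg cpJ$ for all $c\in\F_p$; for $c=0$, scale by a
nonresidue. So the Gauss sum of $\chi$ over $\F_{p^2}$ is $J$ times the quadratic
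Gauss sum over $\F_p$, and again $|J|^2=p$ by (b).

\emph{The field.} By \eqref{vsq}, $J\in\Z[\zeta]$, where $\zeta$ is a primitive
$2m$th root of unity. For $m=2,3$ we have $\Q(\zeta)=\Q(\sqrt{-D})$. For $m=4,6$,
the definition of $v$ and \eqref{vsq} give
\[
v(1/z)=z^{2i-n}v(z)=z^{N/m-N/2}v(z)=v(z)^{m-1}.
\]
Hence $J$ is fixed by $\zeta\mapsto\zeta^{m-1}$, whose fixed field is
$\Q(\sqrt{-D})$. Thus $J$ is always an algebraic integer of $\Q(\sqrt{-D})$.
This settles the case $m=4$.

\emph{The parity.} The map $z\mapsto z^{-N/m}$ takes each $m$th root of unity
exactly $N/m$ times, and it sends $-1$ to $\varepsilon$. Signs do not matter
modulo $2$, so \eqref{vsq} gives
\[
J+\sqrt\varepsilon\equiv\frac Nm(1+\zeta+\cdots+\zeta^{m-1})\pmod{2\Z[\zeta]}.
\]
If $e=0$, then $N/m=2i$, so $J\equiv1\pmod2$. This gives $X,Y\in\Z$ when $D=3$,
and $2\nmid X$ when $D=1$. If $e=1$ and $m\ne4$, then $m=6$, because
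$2(n+1)=m(2i+1)$ excludes $m=3$. In this case
$1+\zeta+\cdots+\zeta^5=2\zeta^2(1+\zeta)$, so $J\equiv\sqrt{-1}\pmod2$ and $X$
is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
As $A$ is a $p$-adic unit, the two lemmas give
$2X=J+p/J\equiv A+p/A\pmod{p^2}$. Therefore
\begin{equation}\label{AX}
A\equiv2X-\frac p{2X}\pmod{p^2},
\end{equation}
and \eqref{square} yields $T_m(0)\equiv4X^2-2p\pmod{p^2}$. The representation
$p=x^2+Dy^2$ is unique up to signs, and up to order when $D=1$. So $X^2=x^2$,
except when $m=6$ and $p\equiv5\pmod{12}$. In that case $X^2=y^2$, and
$4X^2-2p=-(4x^2-2p)$, as required.
\end{proof}

\section{Proof of Theorem 1.3}

In this section $p=4h+1$, and congruences are modulo $p^2$ unless another modulus
is shown. Put
\[
\alpha=2x-\frac p{2x},\qquad\beta=\frac p{2x},\qquad
F(z)=P_n(1-2z),\qquad w=z(1-z).
\]
By (a), and by \eqref{term} with $m=2$,
\begin{equation}\label{F}
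F(1-z)=F(z),\qquad(wF')'=\lambda F,\qquad
F(z)\equiv\sum_{k=0}^n\binom{2k}k^2\Bigl(\frac z{16}\Bigr)^k,
\end{equation}
where $\lambda=(1-p^2)/4\equiv1/4$, and the last congruence holds
coefficientwise. For $m=2$ we have $A=g_h\equiv\binom nh\pmod p$. So (c) shows
that $X=x$ in \eqref{AX}, that is, $g_h\equiv\alpha$.

\begin{lemma}\label{values}
We have $F(-1)\equiv\sigma\alpha$ and $F(-1)-4F'(-1)\equiv\sigma\beta$.
\end{lemma}

\begin{proof}
Let $\varphi(a)$ be the coefficient of $t^n$ in $(1+t)^a(1-t)^{-1-a}$. It is a
polynomial over $\Z_p$, and $\varphi(a)=\varphi(-1-a)$ because $n$ is even.
Applying Lemma \ref{lin} at the midpoint of $n$ and $-1-n=n-p$, we find
\[
F(-1)=\varphi(n)\equiv\varphi(-1/2)=[t^n](1-t^2)^{-1/2}
=\sigma g_h\equiv\sigma\alpha.
\]

Next let $\psi(a)=\sum_{k=0}^n(-1)^k(a-2k)\binom ak^2$. Replacing $k$ by $n-k$
shows that $\psi(n)=0$. With $l=n+p=6h+1$, we get from \eqref{F} and \eqref{half}
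\[
F(-1)-4F'(-1)\equiv-2\psi(-1/2)\equiv\psi(l).
\]
Since $l$ is odd and $p\mid\binom lk$ for $n<k<p$, the symmetry $k\mapsto l-k$
gives
\begin{align*}
\psi(l)&\equiv\frac12\sum_{k=0}^l(-1)^k(l-2k)\binom lk^2
=\sum_{k=0}^l(-1)^k(l-k)\binom lk^2\\
&=l\,[t^l](1-t)^{l-1}(1+t)^l=\sigma\,\frac{l!}{(3h)!^2}.
\end{align*}
By Wilson's theorem, $l!/p\equiv-n!\equiv1/n!$ and $(3h)!\,h!\equiv\pm1$
modulo $p$. Hence $\psi(l)\equiv\sigma p/\binom nh\equiv\sigma\beta$.
\end{proof}

The first identity of the next lemma is equivalent to \cite[Lemma 2.1]{Su}, and
the second to a case of Clausen's formula. Both follow directly from the
differential equation.

\begin{lemma}\label{clausen}
Write $F(z)^2=G(w)=\sum_{k=0}^nc_kw^k$, as we may since $F(1-z)=F(z)$, and put
$c_{n+1}=0$. Then
\begin{gather}
wF'^2=\lambda\sum_{k=0}^n\frac k{k+1}c_kw^k,\label{energy}\\
2(k+1)^3c_{k+1}=(2k+1)\bigl((2k+1)^2-p^2\bigr)c_k\qquad(0\le k\le n).\label{rec}
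\end{gather}
In particular, $c_k\equiv\binom{2k}k^3/16^k$ for $0\le k\le n$.
\end{lemma}

\begin{proof}
By \eqref{F}, $((wF')^2)'=\lambda w(F^2)'$. Integrating from $0$ and dividing by
$w$ gives \eqref{energy}. Also
\[
(w(F^2)')'=2wF'^2+2\lambda F^2,\qquad(w(w^k)')'=k^2w^{k-1}-2k(2k+1)w^k.
\]
Comparing coefficients of $w^k$ with the help of \eqref{energy} gives
\eqref{rec}. The last assertion follows by induction from $c_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
(i) Let $M_\nu(z)=\sum_{k=0}^nk^\nu\binom{2k}k^2(z/16)^k$. Extending the sum to
$k=p-1$ does not change it modulo $p^2$. By \eqref{F}, $M_0\equiv F$,
$M_1\equiv zF'$ and $M_2\equiv z(zF')'$; moreover $F(2)=F(-1)$ and
$F'(2)=-F'(-1)$. So Lemma \ref{values} gives
\[
M_0(2)\equiv M_0(-1)\equiv\sigma\alpha,\qquad
M_1(2)\equiv2M_1(-1)\equiv-\sigma\,\frac{\alpha-\beta}2.
\]
Since $\alpha+\beta=2x$, this proves \eqref{a1}. Integrating the differential
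equation in \eqref{F}, we get
\[
\sum_{k=0}^n\binom{2k}kC_k\Bigl(\frac z{16}\Bigr)^k
\equiv\frac1z\int_0^zF(t)\,dt\equiv4(1-z)F'(z).
\]
The middle expression equals $S_n$ at $z=-1$. Since $\alpha-\beta=2x-p/x$, the
values $z=2$ and $z=-1$ give \eqref{a2} and \eqref{a3}. The differential equation
also says that $(1-z)M_2\equiv z(M_1+M_0/4)$. Hence
$M_2(2)\equiv\sigma(\alpha/2-\beta)$ and $M_2(-1)\equiv-\sigma\beta/8$, which is
\eqref{a4}.

(ii) From now on $F$ and $F'$ are evaluated at $z=-1$, where $w=-2$. Recall that
$\binom{2k}{k+1}=\frac k{k+1}\binom{2k}k$. In both sums of \eqref{a5} the terms
with $k>n$ vanish modulo $p^2$, apart from the term $k=p-1$ of the second sum.
As $\binom{2p-2}p\equiv1\pmod p$, that term is
\[
\frac p{(p-1)8^{p-1}}\binom{2p-2}p^3\equiv-p.
\]
By Lemmas \ref{clausen} and \ref{values}, the first sum is congruent to
\[
\sum_{k=0}^n\frac k{k+1}c_k(-2)^k\equiv-8F'^2
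\equiv-\frac{(\alpha-\beta)^2}2\equiv2p-2x^2.
\]
For the second sum, rewrite \eqref{rec} as
\[
\frac{k^2}{(k+1)^2}c_k\equiv\Bigl(8k+1-\frac{4k}{k+1}\Bigr)c_k-2(k+1)c_{k+1}.
\]
Multiply by $(-2)^k$ and sum over $0\le k\le n$. The chain rule gives
$3G'(-2)=2FF'$, so
\begin{align*}
\sum_{k=0}^n\frac{k^2}{(k+1)^2}c_k(-2)^k&\equiv G(-2)-18G'(-2)+32F'^2\\
&=(F-4F')(F-8F')\equiv\beta(2\beta-\alpha)\equiv-p.
\end{align*}
Adding the term $k=p-1$, we obtain $-2p$.
\end{proof}

\end{document}
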